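# Exact Non-Markovianity of Qubit Channels at and away from Exceptional Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent criteria decide whether a qubit channel at an exceptional point (EP) belongs to a Lindblad semigroup. Failing them does not establish memory, since a time-dependent Lindblad equation may still generate the channel. We determine, for every invertible qubit channel, the least integrated negative decay rate of any evolution that produces it. For positive determinant, this amount is fixed by one 3×3 Hermitian matrix and vanishes exactly when that matrix is positive semidefinite. Precisely one sixth of all qubit channels need no memory. For interpolated Kerr-cat channels we obtain the phase diagram in closed form at every mixing weight. At long times, half of the single EPs and a vanishing fraction of the double EPs require memory, whereas the semigroup test rejects three quarters and one half of them. The number of EPs does not govern the revival of entanglement or of quantum capacity.

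*Introduction*—A quantum channel records an open-system evolution at a single time. We call it a *semigroup channel* if it equals $e^{\mathcal L}$ for a Gorini-Kossakowski-Sudarshan-Lindblad (GKSL) generator [1]. We call it *Markovian* if it is produced by a GKSL generator that may depend on time, that is, by a CP-divisible evolution. Only the failure of the second property proves memory. Along a known evolution, memory is quantified by the Rivas-Huelga-Plenio measure [2], which for a qubit is the time integral of the negative canonical decay rates [3]. If only the final channel is known, the natural quantity is the least value of that integral compatible with it.

Wolf *et al.* [4] reduced the semigroup question to a test on logarithms, and measured its failure by the isotropic noise needed to repair it. Later work treated degenerate eigenvalues [5] and the negative rates of Pauli channels [6]. For the time-dependent question, Wolf and Cirac [7] gave a yes-or-no qubit test based on the Lorentz normal form. Its treatment of Kraus-deficient channels has been questioned [5], and about 17% of qubit channels were reported to pass it [4]. Necessary conditions on singular values and relaxation rates are known in higher dimensions [8,9]. To our knowledge, none of these works finds the least memory that a channel requires.

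Channel EPs arise when two channels are interpolated [10]. Yang *et al.* [11] studied them in a Kerr-cat qubit and sorted them into Markovian and non-Markovian domains with three criteria. Those criteria apply only at EPs and test only for semigroups; the time-dependent question is explicitly left open. Reference [11] also asks whether double EPs produce more entanglement backflow than single ones, and whether capacity revivals scale with the number of EPs.

We replace the three criteria by one that holds for all invertible qubit channels, covers all time-dependent generators, and gives the required memory exactly. We then solve the Kerr-cat phase diagram and answer both questions in the negative. Complete proofs are in the Supplemental Material.

*Markovian channel*—A qubit channel $\mathcal E=(T,\mathbf u)$ acts on Bloch vectors as $\mathbf r\mapsto T\mathbf r+\mathbf u$. An *evolution* is a solution, starting from the identity, of

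$$\dot\rho=-i[H,\rho]+\frac12\sum_{j,k=1}^3K_{jk}\Big(\sigma_j\rho\sigma_k-\frac12\{\sigma_k\sigma_j,\rho\}\Big),\tag{1}$$

with $H(t)$ and $K(t)$ Hermitian and integrable. We rescale its duration to one. The eigenvalues of $K$ are the canonical rates [3], and the evolution is Markovian when $K\ge0$ throughout. Split $K=K^+-K^-$ into positive and negative parts, and define

$$\mathcal N(\mathcal E)=\inf\int_0^1\operatorname{Tr}K^-(t)\,dt,\tag{2}$$

where the infimum runs over all evolutions ending at $\mathcal E$. Every evolution has $\det T>0$, so $\mathcal N=\infty$ when $\det T<0$. Singular channels arise only as limits, and we leave them aside.

Our central object is the Hermitian matrix

$$G(\mathcal E)=I-(\det T)\,(TT^{\mathsf T})^{-1}+i[\mathbf u],\tag{3}$$

where $[\mathbf u]\mathbf x=\mathbf u\times\mathbf x$. Below, Re and Im act entrywise.

**Theorem 1.** *Let $\mathcal E$ be a qubit channel with $\det T>0$.*

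*(a) $\mathcal E$ is Markovian if and only if $G\ge0$. It is then produced by a unitary followed by Eq. (1) with $H=0$ and*

$$K(t)=\tfrac12R_{1-t}^{-1/2}\,G\,R_{1-t}^{-1/2},\qquad R_t=I-t\operatorname{Re}G.\tag{4}$$

*(b) The least memory is*

$$\mathcal N(\mathcal E)=\tfrac12\ln\min\big\{\det(I+\operatorname{Re}Y):\ Y\ge0,\ Y+G\ge0\big\}.\tag{5}$$

*The minimizer can be taken of rank at most one. The infimum in Eq. (2) is attained by an evolution that is a channel at all times and never has more than one negative rate.*

*(c) If the lowest eigenvalue of $G$ is $-\theta<0$, then*

$$\tfrac12\ln(1+\theta)\le\mathcal N\le\ln(1+\theta/2),\tag{6}$$

*with equality on the left when the corresponding eigenvector is real.*

*(d) In the flat measure $dT\,d\mathbf u$, Markovian channels make up exactly $1/6$ of all qubit channels.*

Part (a) describes the class studied in Ref. [7], but needs no normal form or assumption on the Kraus rank, and it supplies the generator. Part (d) gives an exact value consistent with the 17% of Ref. [4].

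The optimal evolution in (b) overshoots. It first reaches a noisier Markovian channel $\mathcal V\mathcal E$ and then undoes the Markovian noise $\mathcal V$. Thus $e^{-2\mathcal N}$ is the largest fraction of Bloch volume that such a $\mathcal V$ can retain.

Let $\ell_1\ge\ell_2\ge\ell_3$ be the singular values of $T$. Then $\operatorname{Re}G$ has lowest eigenvalue $1-\ell_1\ell_2/\ell_3$, so for unital channels $\mathcal N=\max\{0,\frac12\ln(\ell_1\ell_2/\ell_3)\}$. For any channel, each eigenvalue $\lambda$ of $T$ has $|\lambda|\ge\ell_3$, and Eq. (6) gives

$$\mathcal N\ge\tfrac12\ln\big(\det T/|\lambda|^2\big).\tag{7}$$

This is a quantitative form of the qubit constraints in Refs. [7–9]. It holds at EPs of any order, and the sign of the coalesced eigenvalue does not enter it.

*Interpolated channel*—We take the model of Ref. [11]: a Kerr-cat qubit of amplitude $\alpha$, with detuning $\Delta$ and photon loss rate $\kappa$, projected onto its two cat states. With $p^2=\tanh\alpha^2$, set

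$$\tau=\kappa\alpha^2t,\qquad \delta=(p^{-2}-p^2)\frac{\Delta}{\kappa},\qquad h=\frac{p^{-2}+p^2}{2},\qquad \beta=\frac{\sinh h\tau}{h}.$$

The qubit is overdamped for $0\le\delta<1$ and underdamped for $\delta>1$. We mix two such semigroups, with detunings $\delta_1\ne\delta_2$ and weights $1-m$ and $m$, and write $\langle\cdot\rangle$ for the weighted average. Define

$$c=\cosh\big(\tau\sqrt{1-\delta^2}\big),\qquad s=\frac{\sinh\big(\tau\sqrt{1-\delta^2}\big)}{\sqrt{1-\delta^2}},$$

$$C=\langle c\rangle,\qquad B=\langle s\rangle,\qquad F=\langle\delta s\rangle,\qquad D=C^2+F^2-B^2.$$

The mixture has

$$T=e^{-h\tau}M\oplus e^{-2h\tau},\qquad M=\begin{pmatrix}C+B&F\\-F&C-B\end{pmatrix},\qquad\det M=D.\tag{8}$$

An interpolated-channel EP (ICEP) occurs when $B\pm F=0$ and $B\neq0$. Take $\delta_j\ne1$ and put $y_j=(1\pm\delta_j)s_j$. For each sign, an ICEP exists in $0<m<1$ exactly when $y_1y_2<0$, and there

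$$m=\frac{|y_1|}{|y_1|+|y_2|},\qquad C=\frac{|y_2|c_1+|y_1|c_2}{|y_1|+|y_2|},\qquad |B|=\frac{|(\delta_2-\delta_1)s_1s_2|}{|y_1|+|y_2|}.\tag{9}$$

The coalesced eigenvalue is $e^{-h\tau}C$. Endpoints in different phases give a single ICEP whenever $s_1s_2\neq0$. Two underdamped endpoints give a double ICEP exactly when $s_1s_2<0$.

*Markovian–non-Markovian phase diagram*—Theorem 1 classifies the whole family, including all points away from the ICEPs.

**Theorem 2.** *For every mixture of detunings and every $\tau>0$ with $D\ne0$,*

$$\begin{aligned}
D<0&:\quad\mathcal N=\infty,\\
0<D<B^2/\beta^2&:\quad 0<\mathcal N<\infty,\\
B^2/\beta^2\le D\le1&:\quad\text{Markovian},\\
D>1&:\quad\mathcal N=\tfrac12\ln D.
\end{aligned}\tag{10}$$

*At an ICEP, $D=C^2$, and*

$$\text{semigroup}\iff\frac{|B|}{\tau}\le C\le1,\qquad\quad\text{Markovian}\iff\frac{|B|}{\beta}\le|C|\le1.\tag{11}$$

The first condition in Eq. (11) is the Markovian domain of Ref. [11] in closed form. The second is much wider, because it admits negative eigenvalues and because $\beta$ grows exponentially with $\tau$.

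The table lists the five ICEPs marked as non-Markovian in Fig. 2 of Ref. [11]. There, "non-HP" means that no Hermiticity-preserving logarithm exists, and "non-cCP" means that the logarithm has a negative rate. The entries follow by substituting $\alpha=1.52$ and $\kappa t=1$, hence $\beta\simeq4.99$, into Eqs. (9) and (10).

| $(\Delta_1,\Delta_2)/\kappa$ | $m$ | $C$ | $\lvert B/C\rvert$ | Verdict in Ref. [11] | $\mathcal N$ |
|---|---|---|---|---|---|
| (5, 40) | 0.962 | −0.73 | 0.60 | non-HP | 0 |
| (40, 60) | 0.309 | −0.58 | 0.07 | non-HP | 0 |
| (40, 60) | 0.198 | −0.71 | 0.17 | non-HP | 0 |
| (28, 60) | 0.239 | 0.42 | 3.18 | non-cCP | 0 |
| (5, 60) | 0.792 | 1.20 | 0.54 | non-cCP | 0.18 |

All five verdicts are correct as statements about semigroups. Four of the five channels, however, are produced by the memoryless generator (4).

At long times the domains become ever finer, but their areas converge. In any compact rectangle of detunings inside either region, the fractions of ICEPs tend to the following values, independently of $\alpha$:

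| Region | $C>1$ | $0<C<1$ | $C<0$ | Not semigroup | Not Markovian |
|---|---|---|---|---|---|
| Single EP | 1/2 | 1/4 | 1/4 | 3/4 | 1/2 |
| Double EP | 0 | 1/2 | 1/2 | 1/2 | 0 |

A Markovian snapshot need not have been reached in a Markovian way, since mixing semigroups can create memory [12]. Here it always does. For $0<m<1$, the actual interpolated dynamics has a negative rate whenever $s_1s_2>0$ and $D>0$, which includes all sufficiently short times. It is therefore never CP-divisible, whichever domain its later snapshots occupy.

Finally, consider the quantum capacity $Q$ and the entanglement of formation $E$ of the Choi state. There is an open set of double-EP detuning pairs for which neither ever increases, at any $m$. For single-EP pairs, by contrast, the total revival of both can be arbitrarily large. Double EPs thus do not imply stronger backflow, and revivals do not scale with the number of EPs.

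*Discussions and conclusions*—The matrix $G$ determines whether a qubit channel requires memory, how much it requires, and an optimal way to produce it. It depends only on the ellipsoid of output states. A unitary applied before the channel can create or remove an EP, yet leaves $G$ and $\mathcal N$ unchanged. In the Kerr-cat family, the robust spectral signature of memory is the size of the coalesced eigenvalue: $|C|>1$ gives $\mathcal N=\ln|C|$, saturating Eq. (7).

The construction uses the three-dimensional cross product, and we make no claim beyond qubits. As in Ref. [11], the Kerr-cat results concern the two-level projection.

## Supplemental Material

### I. Calculation of the interpolated channel

#### A. Canonical rates

Applying Eq. (1) to the identity and the Pauli matrices gives $\dot{\mathbf r}=A\mathbf r+\mathbf b$, with

$$A+A^{\mathsf T}=2\operatorname{Re}K-2(\operatorname{Tr}K)I,\qquad[\mathbf b]=2\operatorname{Im}K.$$

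The antisymmetric part of $A$ is the Hamiltonian rotation. Equivalently,

$$2K=A+A^{\mathsf T}-(\operatorname{Tr}A)I+i[\mathbf b],\qquad\operatorname{Tr}A=-2\operatorname{Tr}K.\tag{S1}$$

In particular, $\det T=\exp(-2\int\operatorname{Tr}K\,dt)>0$.

In the cat basis $|\pm\rangle$, the Hamiltonian is $\Delta\alpha^2\operatorname{diag}(p^2,p^{-2})$ up to a constant. The jump operator is $\sqrt\kappa\,\alpha\,(p|-\rangle\langle+|+p^{-1}|+\rangle\langle-|)$. In units of $\tau$, this gives

$$A=(X-hI)\oplus(-2h),\qquad\mathbf b=2hz_\infty\mathbf e_z,\qquad z_\infty=\sqrt{1-h^{-2}},\tag{S2}$$

with $X=\begin{pmatrix}1&\delta\\-\delta&-1\end{pmatrix}$. Since $X^2=(1-\delta^2)I$, we have $e^{\tau X}=cI+sX$. Averaging yields Eq. (8) and $\mathbf u=z_\infty(1-q)\mathbf e_z$, where $q=e^{-2h\tau}$.

Now let $X$ in Eq. (S2) be any real 2×2 matrix, and let $\pm w$ be the eigenvalues of its traceless symmetric part. By Eq. (S1), the rates are $-\frac12\operatorname{Tr}X$ and $h\pm\sqrt{h^2-1+w^2}$. Hence

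$$K\ge0\iff\operatorname{Tr}X\le0\ \text{ and }\ |w|\le1.\tag{S3}$$

#### B. Exceptional points and the semigroup test

The eigenvalues of $M$ are $C\pm\sqrt{B^2-F^2}$. The condition $B\pm F=0$ reads $(1-m)y_1+my_2=0$, which gives Eq. (9). There $B\neq0$, so $M$ is defective.

For $C<0$ the channel has no real logarithm, and for $C>0$ it has exactly one [11,13]. In the latter case $(M-CI)^2=0$ gives

$$\tau X=\log M=(\ln C)I+(M-CI)/C.$$

Thus $\tau\operatorname{Tr}X=2\ln C$ and $\tau|w|=|B|/C$. Equation (S3) now gives the first half of Eq. (11).

#### C. The matrix $G$

Equation (8) gives $\det T=q^2D$, so $\mathcal N=\infty$ for $D<0$. For $D>0$, the matrix $G$ is block diagonal, with $G_{zz}=1-D$.

The real part of its transverse block is $I-qD(MM^{\mathsf T})^{-1}$. The matrix $D(MM^{\mathsf T})^{-1}$ has determinant $1$ and trace $2+4B^2/D$. The block therefore has determinant

$$(1-q)^2(1-z_\infty^2)-4qB^2/D=4q\,(\beta^2-B^2/D).$$

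When this is nonnegative, the trace of the block is at least $2(1-q)-(1-q)^2>0$. So the block is positive semidefinite exactly when $B^2\le\beta^2D$.

Always $|B|\le\sinh\tau\le\beta$. For $D>1$, the only negative eigenvalue of $G$ is therefore $1-D$, with real eigenvector $\mathbf e_z$. Theorem 1 then gives Eq. (10) and the second half of Eq. (11).

#### D. The actual dynamics

While $D>0$, the time-local generator has the form (S2) with $X=\dot MM^{-1}$. Using $\dot B=C$ and $\dot C=B-\langle\delta^2s\rangle$, we find

$$\frac{X_{11}-X_{22}}2=\frac{\dot BC-\dot CB}{D}=1+\frac{m(1-m)(\delta_2-\delta_1)^2s_1s_2}{D}.$$

If $s_1s_2>0$, then $|w|>1$, and one rate is negative by Eq. (S3). This happens for all small $\tau>0$, where $s_j\simeq\tau$ and $D\simeq1$.

### II. Proof of Theorem 1

Steps 1 and 2 apply to all affine maps $(T,\mathbf u)$ with $\det T>0$, whether or not they are known to be channels.

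*Step 1: composition law.* For $\det S>0$, define

$$\Lambda_S(X)=(\det S)\,(S^{-1})^{\mathsf T}XS^{-1}.$$

This map preserves positivity and rank, and $\Lambda_S\Lambda_T=\Lambda_{ST}$. The identity $S\mathbf x\times S\mathbf y=(\det S)(S^{-1})^{\mathsf T}(\mathbf x\times\mathbf y)$ gives $[S\mathbf u]=\Lambda_S([\mathbf u])$. Since $G(\mathcal E)=I-\Lambda_T(I)+i[\mathbf u]$, any map $\mathcal F$ with linear part $S$ obeys

$$G(\mathcal F\mathcal E)=G(\mathcal F)+\Lambda_S\big(G(\mathcal E)\big).\tag{S4}$$

By Eq. (S1), a step of length $dt$ has $G=2K\,dt$ to first order. Along any evolution, therefore,

$$\dot G=2K+(\operatorname{Tr}A)G-A^{\mathsf T}G-GA,\qquad G(0)=0.\tag{S5}$$

The solution is $G(1)=2\int_0^1\Lambda_{S_t}(K(t))\,dt$, where $S_t$ is the linear part of the propagator from $t$ to $1$. Hence $K\ge0$ implies $G\ge0$.

*Step 2: construction of the generator.* Let $X$ be Hermitian with $R=I-\operatorname{Re}X>0$. Define the affine map $\Phi[X]$ by

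$$T=\sqrt{\det R}\;R^{-1/2},\qquad[\mathbf u]=\operatorname{Im}X.$$

It has $\det T=\det R$ and $G(\Phi[X])=X$.

Suppose $G=G(\mathcal E)\ge0$. Equation (3) gives $R_1>0$, so $R_t>0$ on $[0,1]$. Put $\Phi_t=\Phi[tG]$. The maps $\mathcal E$ and $\Phi_1$ have the same $TT^{\mathsf T}$ and the same $\mathbf u$. Thus $\mathcal E=\Phi_1\mathcal U$ for a rotation $\mathcal U$, which a Hamiltonian generates.

The path $\Phi_{1-t}^{-1}\Phi_1$ runs from the identity to $\Phi_1$. Its step from $t$ to $t+dt$ is $\Phi_{1-t-dt}^{-1}\Phi_{1-t}$. Composing this step with $\Phi_{1-t-dt}$ and using Eq. (S4) gives $G=\Lambda_S(2K(t))$, where $S$ is the linear part of $\Phi_{1-t}$.

Solving for $K$ yields Eq. (4), which is positive semidefinite. The linear parts of the $\Phi_t$ are symmetric and commute, so $H=0$. This proves (a).

*Step 3: lower bound on the memory.* Take any evolution ending at $\mathcal E$. Let $Y(t)$ solve Eq. (S5) with $K$ replaced by $K^-$ in the source term. Then $Y+G$ solves it with source $2K^+$. By Step 1, $Y\ge0$ and $Y+G\ge0$ at all times, so $Y(1)$ is admissible in Eq. (5).

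Put $P=I+\operatorname{Re}Y\ge I$. Equation (S1) gives

$$\dot P=2\operatorname{Re}K^++(\operatorname{Tr}A)P-A^{\mathsf T}P-PA.$$

Consequently,

$$\frac{d}{dt}\ln\det P=2\operatorname{Tr}(P^{-1}K^+)+\operatorname{Tr}A\le2\operatorname{Tr}K^+-2\operatorname{Tr}K=2\operatorname{Tr}K^-.$$

Integration shows that $\int\operatorname{Tr}K^-dt$ is at least the right side of Eq. (5).

*Step 4: attainment.* The minimum in Eq. (5) exists because $\det(I+\operatorname{Re}Y)\ge1+\operatorname{Tr}Y$. Take a minimizer $Y$, and let $\mathcal V=\Phi[-Y]^{-1}$ have linear part $S$. Applying Eq. (S4) to $\mathcal V\Phi[-Y]$ and to $\mathcal V\mathcal E$ gives

$$G(\mathcal V)=\Lambda_S(Y)\ge0,\qquad G(\mathcal V\mathcal E)=\Lambda_S(Y+G)\ge0.$$

Both maps are Markovian by Step 2. Let $\mathcal V_t$ be the evolution to $\mathcal V$ constructed there, with rate matrix $K_{\mathcal V}\ge0$.

First evolve to $\mathcal V\mathcal E$ with nonnegative rates. Then follow $\mathcal V_{1-t}\mathcal E$, which is a channel at every $t$ and ends at $\mathcal E$. The second stage has rate matrix $-K_{\mathcal V}$, so its cost is

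$$\int\operatorname{Tr}K_{\mathcal V}\,dt=-\tfrac12\ln\det S=\tfrac12\ln\det(I+\operatorname{Re}Y).$$

This proves Eq. (5).

*Step 5: one negative rate suffices.* We first show that $G$ has at most one negative eigenvalue when $\mathcal E$ is a channel. Input and output rotations change $G$ only by an orthogonal conjugation, so take $T=\operatorname{diag}(\ell_1,\ell_2,\ell_3)$. Then

$$\operatorname{Re}G=\operatorname{diag}(1-r_j),\qquad r_j=\ell_1\ell_2\ell_3/\ell_j^2,\qquad r_1\le r_2\le\ell_1\le1.$$

*Case (i): $r_3\le1$.* Here $G\ge i[\mathbf u]$, whose eigenvalues are $0$ and $\pm|\mathbf u|$. The claim follows.

*Case (ii): $r_3>1$.* The upper 2×2 block of $G$ has nonnegative diagonal and determinant

$$(1-\ell_3)^2-u_3^2-(\ell_1-\ell_2)^2/r_3.$$

The principal minor of the Choi matrix on $|01\rangle,|10\rangle$ gives $(1-\ell_3)^2-u_3^2\ge(\ell_1-\ell_2)^2$. The block is thus positive semidefinite, and the claim follows by interlacing.

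Now diagonalize the positive semidefinite matrices $Y$ and $Y+G$ simultaneously by congruence. In that basis $G$ is diagonal, with at most one negative entry. Deleting all other entries of $Y$ preserves both constraints and does not increase $\det(I+\operatorname{Re}Y)$.

So we may take $Y=\mathbf v\mathbf v^\dagger$. By Eq. (4), $K_{\mathcal V}$ then has rank at most one, which completes (b).

For such a $Y$,

$$\det(I+\operatorname{Re}Y)=1+|\mathbf v|^2+|\operatorname{Re}\mathbf v\times\operatorname{Im}\mathbf v|^2.$$

The constraint $Y+G\ge0$ forces $|\mathbf v|^2\ge\theta$, which is the lower bound in Eq. (6). The lowest eigenvector of $G$, scaled to $|\mathbf v|^2=\theta$, is admissible. Its cross-product term is at most $\theta^2/4$, and vanishes if $\mathbf v$ is real. This proves (c).

*Step 6: volume.* On $\det T>0$, integrating out the two rotations of the singular value decomposition gives

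$$dT=\frac{8\pi^4}{3}\prod_{j<k}|\ell_j^2-\ell_k^2|\;d^3\ell,$$

with the $\ell_j$ now unordered. The constant is $(8\pi^2)^2/24$: each rotation group has volume $8\pi^2$, and 24 decompositions give the same $T$.

Substitute $\ell_1=\sqrt{r_2r_3}$ and its cyclic versions. Then $d^3\ell=d^3r/4$, and the product becomes $r_1r_2r_3\prod_{j<k}|r_j-r_k|$.

Up to a null set, $G\ge0$ means that all $r_j<1$ and

$$\det G=\prod_j(1-r_j)-\sum_j(1-r_j)u_j^2\ge0.$$

This confines $\mathbf u$ to an ellipsoid of volume $\frac{4\pi}3\prod_j(1-r_j)$. By Step 2, every such point is a channel. The Markovian volume is therefore

$$\frac{8\pi^5}{9}\int_{[0,1]^3}\prod_jr_j(1-r_j)\prod_{j<k}|r_j-r_k|\,d^3r=\frac{8\pi^5}{9}\cdot\frac1{12600}=\frac{\pi^5}{14175}.$$

The integral is Selberg's $S_3(2,2,\frac12)=\frac1{24}\cdot\frac4{105}\cdot\frac1{20}$ [14].

All qubit channels have volume $2\pi^5/4725$ [15]. The measure used in Ref. [15] is $2^7$ times Lebesgue measure on the twelve real Choi parameters. It equals $dT\,d\mathbf u$, since the linear change of variables has Jacobian $2\cdot4^3$. The ratio of the two volumes is $1/6$. ∎

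### III. Long-time phase diagram and revivals

#### A. Limiting fractions

Draw $(\delta_1,\delta_2)$ uniformly from a compact rectangle. For $\delta_j>1$, put $\phi_j=\tau\sqrt{\delta_j^2-1}$. By the Riemann-Lebesgue lemma, as $\tau\to\infty$ these phases become uniform modulo $2\pi$, and independent of each other and of the detunings.

*(i) Single-EP region, $0\le\delta_1<1<\delta_2$.* Here $y_1\to\infty$ and $c_1/s_1\to\sqrt{1-\delta_1^2}$. Equation (9) gives, uniformly,

$$C=\cos\phi_2+k^{\pm1}|\sin\phi_2|+o(1),\qquad k^2=\frac{(\delta_2-1)(1+\delta_1)}{(\delta_2+1)(1-\delta_1)},$$

where the exponent is the sign of $\sin\phi_2$.

In one period, the limiting expression exceeds $1$ on a set of length $2\arctan k+2\arctan k^{-1}=\pi$. It is negative on a set of length $\arctan k^{-1}+\arctan k=\pi/2$. This gives the fractions $1/2$, $1/4$, $1/4$. Also $C\ge-1$, because $c_1>0$ and $c_2\ge-1$.

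*(ii) Double-EP region, $\delta_1,\delta_2>1$.* Here $C$ is an average of cosines, so $|C|\le1$. Shifting both phases by $\pi$ preserves the existence condition $s_1s_2<0$ and reverses the sign of $C$. Each sign therefore has fraction $1/2$.

In both regions, Eq. (9) shows that $|B|$ stays bounded. The limiting $C$ equals $0$ or $1$ only on null sets of phases. The set where $|C|<|B|/\tau$ thus has vanishing area, and it contains the set where $|C|<|B|/\beta$. Equation (11) gives the last two columns of the table.

#### B. Double EPs without revival

Fix $\delta_0\in(1,5/2]$, and take $\delta_1<\delta_2$ close to $\delta_0$, with $\epsilon=\delta_2-\delta_1$. Put $n=\sqrt{C^2+F^2}$. The sign of $s_1s_2$ is negative between the first zeros of $s_2$ and $s_1$. In that window, each of the two ICEPs sweeps through every $m\in(0,1)$.

*Late times, $\tau\ge4/3$.* The unnormalized Choi matrix has corner entries of modulus $e^{-h\tau}n$ and central off-diagonal entries of modulus $e^{-h\tau}|B|$. Its central diagonal entries have product $q\beta^2$, and its outer ones have product $q(1+\beta^2)$. As $|B|\le\beta$, it has positive partial transpose, and hence is separable [16], when $n\le\beta$.

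For $\delta>1$ we have $c^2+\delta^2s^2=1+s^2\le1+\tau^2$. By convexity,

$$n^2\le1+\tau^2\le\tau^2+\tau^4/3\le\beta^2.$$

The channel is entanglement breaking, so $Q=E=0$.

*Early times, $\tau\le4/3$.* Rotations about $z$ at the input and output bring $M$ to $\operatorname{diag}(n+B,n-B)$ and leave $Q$ and $E$ unchanged. This diagonal family has a generator of the form (S2), with

$$\operatorname{Tr}X=\frac{\dot D}{D},\qquad w=\frac{\dot Bn-\dot nB}{D}=\frac1n\Big(C-\frac{B\dot D}{2D}\Big).$$

Direct differentiation gives

$$\dot D=-2m(1-m)\,\epsilon\,W,\qquad W=c_1\delta_2s_2-c_2\delta_1s_1.$$

The function $W$ is analytic and vanishes at $\epsilon=0$ and at $\tau=0$. As $\delta_1,\delta_2\to\delta_0$, uniformly on $[0,4/3]$,

$$\frac{W}{\epsilon\tau}\to\frac{\delta_0^2-sc/\tau}{\delta_0^2-1}\ge1.$$

Hence $\dot D\le0$, $D\to1$, and $B\dot D/D=O(\epsilon^2\tau^2)$.

Since $\frac43\sqrt{\delta_0^2-1}<\pi$, each $s_j/\tau$ is bounded below by a positive constant. So is $(n-|C|)/\tau^2=F^2/[\tau^2(n+|C|)]$. For small $\epsilon$ it follows that $|w|\le1$, uniformly in $m$.

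By Eq. (S3), the diagonal family is CP-divisible. Data processing then shows that $Q$ and $E$ do not increase. Together with the late-time bound, this excludes any revival.

#### C. Single EPs with unbounded revival

Take $\delta_1=0$, $m=1/2$ and $\delta_2\to\infty$, which lies in the single-EP region. At the times $\tau_k=k\pi/\sqrt{\delta_2^2-1}$, we have $s_2=0$ and $c_2=(-1)^k$.

For fixed $k$, $\tau_k\to0$. The channel then tends to the identity for even $k$, and to complete dephasing for odd $k$. Both $E$ and $Q$ are continuous (see Ref. [17] for $Q$), so their values at these times tend alternately to $1$ and $0$. The sum of their increases therefore grows without bound.
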